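\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{{\mathbb R}}
\def\Ss{{\mathbb S}}
\def\mcQ{{\mathcal Q}}
\def\mcS{{\mathcal S}}
\def\mcE{{\mathcal E}}
\def\mcA{{\mathcal A}}
\def\tr{{\rm tr}}
\def\Id{{\rm Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the stability of the melting hedgehog in the Landau-de Gennes theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ignat, Nguyen, Slastikov and Zarnescu proved that the melting hedgehog is stable near the supercooling temperature, with translations as its only degeneracy, and unstable deep in the nematic regime. We give a short proof of this theorem with an explicit range of stability. One inequality on the sphere replaces the mode-by-mode analysis. One additional integration by parts removes the need for fine estimates on the radial profile.
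\end{abstract}

\section{Introduction}

This paper concerns the radially symmetric point defect of the Landau-de Gennes model, the \emph{melting hedgehog}
\[
H(x)=u(r)\,\bar H,\qquad \bar H=n\otimes n-\tfrac13\Id,\qquad r=|x|,\quad n=x/r,\quad x\in\RR^3\setminus\{0\}.
\]
We give a new proof of the theorem of Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ} on the sign of the second variation of the energy at $H$.

\subsection{Background}

Rosso and Virga \cite{RV} studied the stability of $H$ within restricted classes of perturbations. Gartland and Mkaddem \cite{GM,MG} showed that $H$ is unstable at low temperature, and their computations indicated stability near the supercooling temperature. The profile $u$ was analysed by Lamy \cite{Lamy} and in \cite{ODE}. Stability under arbitrary perturbations was then established in \cite{INSZ}, using several sharp differential inequalities from \cite{ODE}. We know of no other proof.

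\subsection{Main results}

Let $\mcS_0$ be the space of real symmetric traceless $3\times3$ matrices. For $a,b,c>0$, the energy density of a map $Q$ with values in $\mcS_0$ is
\[
\frac12|\nabla Q|^2-\frac{a^2}{2}|Q|^2-\frac{b^2}{3}\tr(Q^3)+\frac{c^2}{4}|Q|^4 .
\]
The map $H$ is a critical point when
\begin{equation}\label{ode}
u''+\frac2r u'-\frac6{r^2}u=F(u):=-a^2u-\frac{b^2}{3}u^2+\frac{2c^2}{3}u^3,\qquad u(0)=0,\quad u(\infty)=s_+,
\end{equation}
where $s_+$ is the positive zero of $F$. By \cite[Theorem 1.1 and Section 2.2]{ODE}, problem \eqref{ode} has a unique non-negative solution. It satisfies $0<u<s_+$ on $(0,\infty)$, and $u/r^2$ is differentiable up to $r=0$. We take nothing else about $u$ from the literature. The second variation at $H$ is
\[
\mcQ(V)=\int_{\RR^3}\Big[\frac12|\nabla V|^2+\Big(\frac{c^2u^2}{3}-\frac{a^2}{2}\Big)|V|^2-b^2u\,\tr(\bar HV^2)+c^2u^2\,\tr^2(\bar HV)\Big]dx .
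\]

Write $v\odot v'=v\otimes v'+v'\otimes v$. Every $\mcS_0$-valued field splits uniquely as
\begin{equation}\label{split}
V=\phi\,\bar H+n\odot\xi+W,\qquad \phi\in\RR,\quad \xi\cdot n=0,\quad W\in\mcS_0,\quad Wn=0 .
\end{equation}
We call $V$ a \emph{uniaxial perturbation} if $W\equiv0$. This says that each $V(x)$ is tangent at $H(x)$ to the set of uniaxial tensors. We work in the space
\[
\mcE=\big\{V\in H^1_{loc}(\RR^3;\mcS_0):\ \nabla V,\ V/r,\ \phi,\ W\in L^2(\RR^3)\big\}
\]
with its natural norm. By Hardy's inequality, $\mcE$ contains $H^1(\RR^3;\mcS_0)$.

\begin{theorem}\label{main}
Fix $b,c>0$.
\begin{enumerate}
\item[(i)] If $a^2\le a_0^2:=b^4/(144\,c)^2$, then $\mcQ(V)\ge0$ for all $V\in\mcE$. Equality holds if and only if $V\in{\rm span}\{\partial_{x_1}H,\partial_{x_2}H,\partial_{x_3}H\}$.
\item[(ii)] There is $a_1^2>0$, depending on $b$ and $c$, such that for every $a^2>a_1^2$ some $V_*\in C_c^\infty(\RR^3;\mcS_0)$ satisfies $\mcQ(V_*)<0$.
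\item[(iii)] For every $a^2>0$, all uniaxial perturbations $V\in\mcE$ satisfy $\mcQ(V)\ge0$. Hence no $V_*$ as in (ii) is a uniaxial perturbation, and at some point $H+tV_*$ has three distinct eigenvalues for all small $t\neq0$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{INSZ} with an explicit, non-optimal value of $a_0$. Two points in its wording have been adjusted.

\begin{remark}\label{wording}\rm
(a) The fields $\partial_{x_i}H$ decay like $1/r$, so they lie in $\mcE$ but not in $H^1$. On $H^1$, part (i) gives $\mcQ(V)>0$ for all $V\ne0$.

(b) In the arXiv version of \cite{INSZ}, the assertion that $V_*$ is not purely uniaxial is glossed as saying that the matrix $V_*(x)$ itself has three different eigenvalues for some $x$. The argument given there, in Section 4.5, proves (iii). Taken literally, the gloss is false: the field $V_*$ of Proposition \ref{unstable} below has a repeated eigenvalue at every point.
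\end{remark}

\subsection{Comparison with the original proof}

The proof in \cite{INSZ} expands $V$ in a Fourier series in the azimuth, as in \cite{Mir}, and reduces the problem to three Fourier modes. It then constructs nine families of eigenfunctions of the polar angle and proves their completeness. The resulting radial functionals are treated in five cases. The hardest one, called $\Phi_{0,2}$ there, needs the fine estimates of \cite{ODE}. In the present proof there are two cases, and the only estimates on $u$, beyond monotonicity, come from integrating \eqref{ode} once.

Several ingredients are borrowed. The splitting \eqref{split} is a coordinate-free form of the frame of \cite{INSZ}. Hardy decompositions with the weights $u$, $u'$ and $u/r^2$ come from that paper, and so does the far-field mechanism of instability. Our functional $J$ in \eqref{J} is $\Phi_{0,2}$ up to normalization. For Ginzburg-Landau vortices, Hardy decompositions were used in \cite{dPFK}, and were combined with spherical harmonics for vector fields in \cite{IN}. The new ingredients are Lemma \ref{gap}, the coupled squares \eqref{coupled}, and the test field in Proposition \ref{unstable}.

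\subsection{Sketch of the method}

On each sphere we split $V$ into a low part and a high part. The low part ranges over a ten-dimensional space and contains the translations. On it, $\mcQ$ is an explicit sum of squares. For the high part, Lemma \ref{gap} bounds the angular energy from below using only the $L^2(\Ss^2)$ norms of $\phi$, $\xi$ and $W$. This leaves one functional of three functions of $r$.

The weights $u'$ and $u/r^2$ remove the sign-indefinite potentials from this functional, but they lose too much near the origin. We recover the loss by completing the squares in a way that couples $\phi$ with $W$, in the manner of Legendre's classical device for systems. What remains is the positivity of one $3\times3$ matrix depending on $ru'/u\in(0,2)$.

\section{The splitting and the profile. An instability result}

\subsection{The second variation in the splitting}

Write $Q(x)=\frac{b^2}{2c^2}\tilde Q(\mu x)$ with $\mu^2=b^4/(6c^2)$. This replaces $(a^2,b^2,c^2)$ by $(6a^2c^2/b^4,\,3,\,3/2)$. From now on we assume $b^2=3$ and $c^2=3/2$, so that $a_0^2=1/3456$ and $1<s_+\le1+a$. We put
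\[
f=\frac{F(u)}{u}=u^2-u-a^2=-(s_+-u)\Big(u+\frac{a^2}{s_+}\Big),\qquad \hat f=F'(u).
\]
From \eqref{split} we have $|V|^2=\frac23\phi^2+2|\xi|^2+|W|^2$, $\tr(\bar HV)=\frac23\phi$ and $\tr(\bar HV^2)=\frac29\phi^2+\frac13|\xi|^2-\frac13|W|^2$.

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and inner product of $L^2(\Ss^2)$, taken at fixed $r$. Let $\mcA(V)$ be the Dirichlet integral over $\Ss^2$ of the matrix-valued map $n\mapsto V(rn)$. Then
\begin{equation}\label{Q}
2\mcQ(V)=\int_0^\infty\Big\{\|r\partial_rV\|^2+\mcA(V)+r^2\Big[\tfrac23\hat f\|\phi\|^2+2f\|\xi\|^2+(f+3u)\|W\|^2\Big]\Big\}dr .
\end{equation}

\subsection{Bounds on the profile and Hardy decompositions}

The profile satisfies $u'>0$ on $(0,\infty)$; see the Appendix. Define
\[
w=\frac{ru'}{u},\qquad \delta=2-w,\qquad \sigma=\frac{ru''}{u'},\qquad q=-r^2f>0,\qquad \kappa=\max(q,5\delta).
\]

\begin{lemma}\label{profile}
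For all $a>0$ and $r>0$,
\[
0<w<2,\qquad 5\delta\le\kappa\le9\delta,\qquad r^2u\ge\kappa-72a^2,\qquad s_+-u\le\frac{18s_+}{a^2r^2}.
\]
\end{lemma}

\begin{proof}
Equation \eqref{ode} says $(r^3u\delta)'=-r^4F(u)$. Hence
\begin{equation}\label{int}
r^3u\,\delta=-\int_0^r\rho^4F(u(\rho))\,d\rho>0 .
\end{equation}
So $w<2$, and $u/r^2$ decreases. The functions $u$ and $-F(t)/t^2=a^2/t+1-t$ are increasing and decreasing, respectively. For $\rho<r$ it follows that
\[
-F(u(r))\,\frac{\rho^4}{r^4}\le -F(u(\rho))\le u(r)\big(u(r)+a^2\big).
\]
Inserting this in \eqref{int} gives $q\le9\delta$ and $5\delta\le r^2(u+a^2)$. Thus $\kappa\le9\delta<18$ and $\kappa\le r^2u+a^2r^2$, which proves the third claim for $r^2\le72$.

For $r^2>72$ we have $u(1-u)\le q/r^2<1/4$, so $u\ne1/2$. Since $u(\infty)>1$, this forces $u>1/2$, and then $r^2u>36>\kappa$. The last claim follows from $q<18$ and the factorization of $f$.
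\end{proof}

Differentiating \eqref{ode} gives
\begin{equation}\label{ode'}
u'''+\frac2ru''-\frac8{r^2}u'+\frac{12}{r^3}u=\hat fu' .
\end{equation}
Equations \eqref{ode} and \eqref{ode'} can be written as
\begin{equation}\label{ric}
rw'+w+w^2=6-q,\qquad w\sigma=6-q-2w,\qquad r\sigma'+\sigma+\sigma^2=r^2\hat f+8-\frac{12}w .
\end{equation}
Let $\psi$ be Lipschitz and compactly supported in $(0,\infty)$, with values in a Hilbert space. For any smooth $p(r)$, integration by parts gives
\[
\int_0^\infty|r\psi'|^2dr=\int_0^\infty\big\{|r\psi'-p\psi|^2-(rp'+p+p^2)|\psi|^2\big\}dr .
\]
Taking $p=\sigma$, and then $p=w-\nu$ with $\nu$ constant, we obtain the Hardy decompositions
\begin{align}
\int\big\{|r\psi'|^2+r^2\hat f|\psi|^2\big\}dr&=\int\Big\{|r\psi'-\sigma\psi|^2+\Big(\frac{12}w-8\Big)|\psi|^2\Big\}dr,\label{H1}\\
\int\big\{|r\psi'|^2+r^2f|\psi|^2\big\}dr&=\int\big\{|r\psi'-(w-\nu)\psi|^2+(2\nu w+\nu-\nu^2-6)|\psi|^2\big\}dr.\label{H2}
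\end{align}

\subsection{Instability for large $a^2$}

\begin{proposition}\label{unstable}
For all sufficiently large $a$ there is an axially symmetric $V_*\in C_c^\infty(\RR^3;\mcS_0)$ with $\mcQ(V_*)<0$. It can be chosen with a repeated eigenvalue at every point.
\end{proposition}

\begin{proof}
Let $n(\theta,\varphi)$ be the usual parametrization of $\Ss^2$, with polar angle $\theta$. Put $d=n(\theta+\theta_0,\varphi)$, where $\theta_0=\arccos(1/\sqrt3)$, and
\[
\Psi=\zeta(\theta)\big(d\otimes d-\tfrac13\Id\big).
\]
Then $n\cdot\Psi n=0$, so $\Psi$ has no $\phi$ component. Since $|\nabla_{\Ss^2}d|^2=1+\frac13(1+\sqrt2\cot\theta)^2$,
\[
\frac{\mcA(\Psi)}{\|\Psi\|^2}=\frac{\int_0^\pi\big[\zeta'^2+\big(3+(1+\sqrt2\cot\theta)^2\big)\zeta^2\big]\sin\theta\,d\theta}{\int_0^\pi\zeta^2\sin\theta\,d\theta}.
\]
This equals $5.5$ for $\zeta=\sin\theta$. Cutting off near the poles, we fix $\zeta\in C_c^\infty(0,\pi)$ for which it is at most $5.6$. For $V_*=u(r)\chi(r)\Psi$, formula \eqref{Q} and \eqref{H2} with $\nu=0$ give
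\[
2\mcQ(V_*)\le\|\Psi\|^2\int_0^\infty u^2\big[r^2\chi'^2-0.4\,\chi^2+3r^2u\,\chi^2\big]dr .
\]

The sharp Hardy constant is $1/4$, and the Hardy quotient is dilation invariant. So we can fix $\chi_0\in C_c^\infty(14,\infty)$ with $\int t^2\chi_0'^2\,dt<0.3\int\chi_0^2\,dt$. Take $\chi(r)=\chi_0(ar)$. On the support of $\chi$, Lemma \ref{profile} gives $0.9\,s_+\le u\le s_+$, and $r^2u\le Cs_+/a^2\to0$ as $a\to\infty$. The last integral is therefore at most $s_+^2\,(0.3-0.324+o(1))\int\chi^2dr$, which is negative for large $a$.
\end{proof}

\section{An orthogonal decomposition of $\mcQ$}

In this section $V$ is a smooth field on $\Ss^2$. We write $D$ for the covariant derivative and $\Pi=\Id-n\otimes n$. The symmetric trace-free part of $D\xi$ is denoted by $\mathring D\xi$.

\subsection{The angular energy}

We recall two Bochner identities (see e.g.\ \cite[Chapter 2]{CK}). Let $T=\xi$ and $k=1$, or $T=W$ and $k=2$. In an orthonormal frame put $\curl T=D_1T_{2\,\cdot}-D_2T_{1\,\cdot}$. Commuting two derivatives on the unit sphere gives
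\[
\|DT\|^2-\|\curl T\|^2=\int_{\Ss^2}D_iT_{j\,\cdot}\,D_jT_{i\,\cdot}=\|\dv T\|^2-k\|T\|^2 .
\]
As $W$ is symmetric and trace-free, $|\curl W|=|\dv W|\le|DW|$ pointwise. With $N(\xi):=\|\dv\xi\|^2+\|\curl\xi\|^2$, we obtain
\begin{equation}\label{boch}
\|D\xi\|^2+\|\xi\|^2=N(\xi),\qquad \|DW\|^2+2\|W\|^2=2\|\dv W\|^2,
\end{equation}
and consequently
\begin{equation}\label{boch2}
2\|\mathring D\xi\|^2=N(\xi)-2\|\xi\|^2,\qquad \|\dv W\|^2\ge2\|W\|^2 .
\end{equation}

\begin{lemma}\label{angular}
We have
\[
\mcA(V)=\tfrac23\|D\phi\|^2+4\|\phi\|^2+2N(\xi)+8\|\xi\|^2+2\|\dv W\|^2-8\langle\xi,D\phi-\dv W\rangle .
\]
\end{lemma}

\begin{proof}
For a unit tangent vector $e$ we have $\partial_en=e$, $\partial_e\xi=D_e\xi-(\xi\cdot e)n$ and $\partial_eW=D_eW-n\odot We$. Thus $\partial_eV$ splits, as in \eqref{split}, into
\[
\partial_eV=(D_e\phi-3\xi\cdot e)\bar H+n\odot(D_e\xi+\phi e-We)+\big(D_eW+e\odot\xi-(\xi\cdot e)\Pi\big).
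\]
Summing $|\partial_eV|^2$ over an orthonormal frame gives
\[
\tfrac23|D\phi-3\xi|^2+2|D\xi+\phi\Pi-W|^2+|DW|^2+4\xi\cdot\dv W+4|\xi|^2 .
\]
Now expand, integrate $\phi\dv\xi$ and $W:D\xi$ by parts, and use \eqref{boch}.
\end{proof}

\subsection{Low and high modes}

By the Hodge decomposition, $\xi=D\alpha+n\times D\beta$ for some functions $\alpha,\beta$. Then
\[
\|\xi\|^2=\|D\alpha\|^2+\|D\beta\|^2,\quad N(\xi)=\|\Delta\alpha\|^2+\|\Delta\beta\|^2,\quad \langle\xi,D\phi\rangle=\langle D\alpha,D\phi\rangle .
\]
Call $V$ \emph{low} if $W=0$ and $\phi,\alpha,\beta$ are sums of spherical harmonics of degree at most $1$. Call $V$ \emph{high} if $\phi,\alpha,\beta$ are orthogonal to those harmonics. The first eigenvalues of $-\Delta$ on $\Ss^2$ are $0,2,6$. Writing $\bar\phi$ for the mean of $\phi$, we therefore have
\begin{align}
&\text{for low $V$:}&&\|D\phi\|^2=2\|\phi-\bar\phi\|^2,&&N(\xi)=2\|\xi\|^2,\label{low}\\
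&\text{for high $V$:}&&\|D\phi\|^2\ge6\|\phi\|^2,&&N(\xi)\ge6\|\xi\|^2.\label{high}
\end{align}

Every $V$ is uniquely a sum $V^\flat+V^\sharp$ of a low and a high field. By \eqref{boch2} and \eqref{low}, $\mathring D\xi^\flat=0$, so $\langle\xi^\flat,\dv W\rangle=0$. All other mixed terms in Lemma \ref{angular} and in \eqref{Q} vanish by orthogonality of spherical harmonics. The map $V\mapsto V^\flat$ is the $L^2(\Ss^2)$ projection onto a finite-dimensional space of smooth fields. Applying it at each radius preserves $C_c^\infty(\RR^3\setminus\{0\};\mcS_0)$, and on this space
\begin{equation}\label{sum}
\mcQ(V)=\mcQ(V^\flat)+\mcQ(V^\sharp).
\end{equation}

All high modes are handled by the next inequality. We set
\begin{equation}\label{XYZ}
X=\sqrt{2/3}\,\|\phi\|,\qquad Y=\|\xi\|,\qquad Z=\|W\|/\sqrt2 .
\end{equation}

\begin{lemma}\label{gap}
If $V$ is high, then $\mcA(V)\ge12(X-Y)^2+8(Y-Z)^2$.
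\end{lemma}

\begin{proof}
By \eqref{high} and \eqref{boch2}, there are $\epsilon_0,\epsilon_1,\epsilon_2\ge0$ with
\[
\|D\phi\|^2=6\|\phi\|^2+\epsilon_0^2,\qquad N(\xi)=6\|\xi\|^2+\epsilon_1^2,\qquad \|\dv W\|^2=2\|W\|^2+\epsilon_2^2 ,
\]
and then $\|\mathring D\xi\|^2=2\|\xi\|^2+\epsilon_1^2/2$.

We use an elementary observation. Let $x,y,\epsilon,\epsilon'\ge0$ and $\mu>0$, and suppose that $t^2$ is bounded by both $y^2(\mu^2x^2+\epsilon^2)$ and $x^2(\mu^2y^2+\epsilon'^2)$. Then $t^2\le\mu^2x^2y^2+xy\,\epsilon\epsilon'$, so $|t|\le\mu xy+\epsilon\epsilon'/(2\mu)$.

Apply Cauchy-Schwarz to both sides of $\langle\xi,D\phi\rangle=-\langle\dv\xi,\phi\rangle$, and to both sides of $\langle\xi,\dv W\rangle=-\langle\mathring D\xi,W\rangle$. The observation yields
\[
|\langle\xi,D\phi\rangle|\le\sqrt6\,\|\phi\|\|\xi\|+\frac{\epsilon_0\epsilon_1}{2\sqrt6},\qquad
|\langle\xi,\dv W\rangle|\le\sqrt2\,\|\xi\|\|W\|+\frac{\epsilon_1\epsilon_2}{4}.
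\]
Substituting in Lemma \ref{angular}, we find
\[
\mcA(V)\ge12X^2+20Y^2+8Z^2-24XY-16YZ+\big(\sqrt{2/3}\,\epsilon_0-\epsilon_1\big)^2+(\epsilon_1-\epsilon_2)^2+\epsilon_2^2 .\qedhere
\]
\end{proof}

\section{Non-negativity of the two parts}

In the two propositions below, $V\in C_c^\infty(\RR^3\setminus\{0\};\mcS_0)$ and $a>0$ is arbitrary.

\subsection{The low part}

\begin{proposition}\label{lowprop}
If $V$ is low at every radius, then
\begin{multline}\label{lowid}
2\mcQ(V)=\int_0^\infty\Big\{\frac23\|r\partial_r\phi-\sigma\phi\|^2+2\|r\partial_r\xi-(w-1)\xi\|^2\\
+\frac4w\|D\phi-w\xi\|^2+\Big(\frac8w-\frac43\Big)\|\bar\phi\|^2\Big\}dr .
\end{multline}
All four terms are non-negative.
\end{proposition}

\begin{proof}
In \eqref{Q}, apply \eqref{H1} to $\phi$ and \eqref{H2} with $\nu=1$ to $\xi$. This produces the first two squares. By Lemma \ref{angular} and \eqref{low}, the rest of the integrand is
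\[
\tfrac23\|D\phi\|^2+\Big(\frac8w-\frac43\Big)\|\phi\|^2+4w\|\xi\|^2-8\langle\xi,D\phi\rangle .
\]
Substitute $\|\phi\|^2=\|\bar\phi\|^2+\frac12\|D\phi\|^2$, and recall that $0<w<2$.
\end{proof}

\subsection{The high part}

For $0<w\le2$, define
\[
M(w)=\begin{pmatrix}\frac{12}{w}+\frac{7w}{4}&-12&4-w\\[2pt] -12&8w+4&-8\\[2pt] 4-w&-8&35-14w\end{pmatrix},
\qquad M_0(w)=M(w)-{\rm diag}\big(0,0,\tfrac18\big).
\]

\begin{lemma}\label{matrix}
The matrix $M_0(w)$ is positive definite for $0<w\le2$.
\end{lemma}

\begin{proof}
The last diagonal entry of $M_0$ is positive. The lower right $2\times2$ minor of $M_0$ is concave in $w$ and positive at $w=0$ and $w=2$. It remains to check the determinant. With $v=w-1\in(-1,1]$,
\begin{align*}
w\det M&=912-1648w+517w^2+452w^3-204w^4\\
&=29-74v+649v^2-364v^3-204v^4\ \ge\ 29-74v+81v^2\ >\ 12 .
\end{align*}
Also $w(M_{11}M_{22}-144)=48-48w+7w^2+14w^3$, which by convexity is at most $92$ on $[0,2]$. Hence $w\det M_0>12-\frac{92}8>0$.
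\end{proof}

\begin{proposition}\label{highprop}
If $V$ is high at every radius and $\mathbf X(r)=(X,Y,Z)$ is given by \eqref{XYZ}, then
\begin{equation}\label{highineq}
2\mcQ(V)\ge\int_0^\infty\Big\{M_0(w)\mathbf X\cdot\mathbf X+\Big(\frac18-432a^2\Big)Z^2\Big\}dr .
\end{equation}
\end{proposition}

\begin{proof}
The functions $X,Y,Z$ are non-negative and Lipschitz, and they satisfy $\|\partial_rV\|^2\ge X'^2+2Y'^2+2Z'^2$ almost everywhere. By \eqref{Q} and Lemma \ref{gap}, $2\mcQ(V)\ge J$, where
\begin{multline}\label{J}
J=\int_0^\infty\Big\{r^2\big[X'^2+2Y'^2+2Z'^2+\hat fX^2+2fY^2+2(f+3u)Z^2\big]\\
+12(X-Y)^2+8(Y-Z)^2\Big\}dr .
\end{multline}
Apply \eqref{H1} to $X$, and \eqref{H2} with $\nu=2$ to $Y$ and $Z$. Put $A=rX'-\sigma X$ and $B=rZ'+\delta Z$, and discard the square containing $Y'$. Then
\begin{multline*}
J\ge\int_0^\infty\Big\{A^2+2B^2+\Big(4+\frac{12}w\Big)X^2+(8w+4)Y^2\\
+(8w-8+6r^2u)Z^2-24XY-16YZ\Big\}dr .
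\end{multline*}

We cannot simply discard $A^2+2B^2$, because the remaining form equals $-2$ when $r=0$, $w=2$ and $X=Y=Z=1$. Instead we use
\begin{equation}\label{coupled}
\Big(A+\frac w2Z\Big)^2+2\Big(B+\frac w4X\Big)^2\ge0 .
\end{equation}
The cross term here is $w(AZ+BX)=wr(XZ)'+w(\delta-\sigma)XZ$. By \eqref{ric}, $(rw)'+w\sigma-w\delta=12-4w-2q$. An integration by parts therefore gives
\[
\int_0^\infty(A^2+2B^2)\,dr\ge\int_0^\infty\Big\{(12-4w-2q)XZ-\frac{w^2}8X^2-\frac{w^2}4Z^2\Big\}dr .
\]

Only the terms $6r^2uZ^2-2qXZ$ now depend on the profile other than through $w$. Since $XZ\ge0$ and $q\le\kappa$, Lemma \ref{profile} gives
\[
6r^2uZ^2-2qXZ+432a^2Z^2\ \ge\ \kappa(6Z^2-2XZ)\ \ge\ \delta(22Z^2-2XZ-2X^2).
\]
For the second inequality, note that the difference of its two sides is affine in $\kappa\in[5\delta,9\delta]$. At the two endpoints it equals $2\delta(X-2Z)^2$ and $2\delta(X-4Z)^2$.

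Collecting terms and using $\delta=2-w$, we conclude that $J$ is at least the integral of
\begin{multline*}
\Big(\frac{12}w+2w-\frac{w^2}8\Big)X^2+(8w+4)Y^2+\Big(36-14w-\frac{w^2}4-432a^2\Big)Z^2\\
+(8-2w)XZ-24XY-16YZ .
\end{multline*}
Since $w^2/8\le w/4$ and $w^2/4\le1$, this is at least $M(w)\mathbf X\cdot\mathbf X-432a^2Z^2$.
\end{proof}

\subsection{Proof of the main theorem}

Part (ii) is Proposition \ref{unstable}.

The form $\mcQ$ is continuous on $\mcE$, because $|f|\le18/r^2$ and $u$ is bounded. Radial cut-offs and mollification show that $C_c^\infty(\RR^3\setminus\{0\};\mcS_0)$ is dense in $\mcE$. We combine \eqref{sum}, \eqref{lowid} and \eqref{highineq}, and pass to the limit on each annulus in the non-negative terms. For all $V\in\mcE$ and $a>0$ this gives
\begin{equation}\label{final}
2\mcQ(V)\ge L(V^\flat)+\int_0^\infty M_0(w)\mathbf X\cdot\mathbf X\,dr+\Big(\frac1{16}-216a^2\Big)\int_{\RR^3}\frac{|W|^2}{|x|^2}\,dx .
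\end{equation}
Here $L\ge0$ is the right-hand side of \eqref{lowid}, and $\mathbf X$ is formed from $V^\sharp$.

\medskip\noindent\emph{Proof of (iii).} If $W\equiv0$, then $\mcQ(V)\ge0$ by \eqref{final} and Lemma \ref{matrix}. So if $\mcQ(V_*)<0$, its component $W$ is non-zero at some $x\ne0$. At that point the compression $W-\frac\phi3\Pi$ of $V_*$ to $n^\perp$ has distinct eigenvalues. The double eigenvalue of $H(x)$ therefore splits to first order in $t$.

\medskip\noindent\emph{Proof of (i).} If $a^2\le1/3456$, all terms on the right of \eqref{final} are non-negative, so $\mcQ(V)\ge0$. Suppose that $\mcQ(V)=0$. Then $V^\sharp=0$ by Lemma \ref{matrix}, and \eqref{lowid} gives $\bar\phi=0$, $r\partial_r\phi=\sigma\phi$ and $w\xi=D\phi$. Hence, for some constant $h\in\RR^3$,
\[
\phi=u'\,h\cdot n,\qquad \xi=\frac ur\,\Pi h,\qquad W=0 .
\]
These are exactly the components of $h\cdot\nabla H$.

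Conversely, let $V=h\cdot\nabla H$. Since $w$ and $r^2u''/u=6-q-2w$ are bounded, $|\nabla V|+|V|/r\le Cu/r^2\in L^2(\RR^3)$. Multiplying $(r^2u')'=(6-q)u$ by $s_+-u$ and using Lemma \ref{profile}, we get
\[
\int_0^\infty r^2u'^2\,dr\le6\int_0^\infty u(s_+-u)\,dr<\infty .
\]
Thus $V\in\mcE$. Differentiating the Euler-Lagrange equation of $H$ in the direction $h$ shows that $V$ is $\mcQ$-orthogonal to $C_c^\infty(\RR^3\setminus\{0\};\mcS_0)$. By density, $\mcQ(V)=0$. \qed

\appendix
\section{Monotonicity of the profile}

The monotonicity of $u$ is known \cite{Lamy,ODE}. We include a proof for completeness.

Suppose that $u$ is not non-decreasing. Since $u(0)=0<u<s_+=u(\infty)$, there are $0<r_1<r_2$ such that $u'(r_1)=0$, $u(r_1)=u(r_2)=:m$, and $u\le m$, $u\not\equiv m$ on $[r_1,r_2]$. By \eqref{ode}, the function
\[
E=\frac12u'^2-\int_0^uF(t)\,dt+\frac{3(m^2-u^2)}{r^2}
\]
satisfies $E'=-2u'^2/r-6(m^2-u^2)/r^3$. So $E(r_2)<E(r_1)$. But $E(r_2)-E(r_1)=\frac12u'(r_2)^2\ge0$, a contradiction.

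Hence $u'\ge0$. A zero of $u'$ in $(0,\infty)$ would be a minimum of $u'$, where $u''=0$ and $u'''\ge0$. At such a point \eqref{ode'} gives $u'''=-12u/r^3<0$. Therefore $u'>0$. \qed

\end{document}
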